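\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\hf}{\hfill$\Box$}

\begin{document}

\title{A short proof of exponential gradient decay for UFG semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisan and Ottobre showed that, under the UFG condition and a sufficiently strong obtuse angle condition, the derivatives of a diffusion semigroup along the Lie brackets of its vector fields decay exponentially in time. We deduce their theorem from a second moment estimate for a linear matrix equation. The argument treats all brackets at once, allows arbitrary weights, and gives a threshold and a rate at least as good as the original ones. The short-time bound of Kusuoka and Stroock, which the original proof quotes, is proved here in about a page by weak compactness.

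\medskip
\noindent{\sc AMS Classification.} 60H10, 60H30, 35K65, 35B40.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_0,\dots,V_d$ be smooth vector fields on $\R^N$, identified with first order differential operators, and let $W$ be a standard Brownian motion in $\R^d$. The Stratonovich equation
\begin{equation}\label{SDE}
dX_t=V_0(X_t)\,dt+\sqrt2\sum_{j=1}^d V_j(X_t)\circ dW^j_t,\qquad X_0=x,
\end{equation}
defines the semigroup $\cP_tf(x)=\E f(X_t)$, with generator $V_0+\sum_jV_j^2$. The UFG (uniformly finitely generated) condition asks that a finite family of brackets $V_{[\alpha]}$ be stable under commutation with $V_0,\dots,V_d$, up to bounded coefficients. These brackets need not span $\R^N$. Kusuoka and Stroock \cite{KS,Kus} proved that $\cP_t$ nevertheless regularises along them, and found the order of $V_{[\alpha]}\cP_tf$ for small $t$; see also \cite{Nee}. Large times were first treated by Crisan and Ottobre \cite{CO}. Their main theorem, stated in full as Theorem \ref{main} below, reads roughly as follows.

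\medskip
\noindent{\bf Theorem.} {\it Assume the UFG condition, and the obtuse angle condition \eqref{OAC} with a large enough constant. Then there is $\lambda>0$ such that, for bounded continuous $f$ and $t_0\in(0,1)$,}
\[
|V_{[\alpha]}\cP_tf(x)|^2\le c_{t_0}\,e^{-\lambda(t-t_0)}\|f\|_\infty^2,\qquad x\in\R^N,\ t>t_0.
\]

The proof in \cite{CO} uses the Bakry--\'Emery interpolation, as adapted by Dragoni, Kontis and Zegarli\'nski \cite{DKZ}. It differentiates a weighted sum of the $|V_{[\alpha]}\cP_tf|^2$, estimates six families of cross terms according to the length of the brackets, and absorbs them by a recursive choice of weights. Continuous data are then reached through the quoted short-time bound and a density lemma which rests on the integration by parts formulae of \cite{Nee}. The long-time theory was developed further in \cite{CCDO}. A pathwise form of the Bakry--\'Emery method is given in \cite{CDO}; it allows the constant in \eqref{OAC} to vary in space, under extra hypotheses on the commutators.

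We argue differently. Collect the brackets in a column $\V$. The UFG condition then reads $[\V,V_i]=A_i\V$ with bounded matrices $A_i$, and it yields the formula
\[
\V\cP_tf(x)=\E\big[B_t\,(\V f)(X_t)\big],
\]
where $B$ solves a linear equation with coefficients $A_i(X_t)$. The obtuse angle condition says that $A_0$ is dissipative on the range of $\V$. Off that range we may redefine $A_0$ freely, so we make it dissipative everywhere. It\^o's formula now gives exponential decay of the second moment of $B_t$, and the theorem follows. There is no case distinction by length and no tuning of weights. Only first derivatives of $\cP_tf$ occur, so no regularity theory for the Kolmogorov equation is needed.

The same formula leads to a short proof of the short-time bound, which requires neither the inverse of a Malliavin matrix nor any Norris-type estimate. We include it so that the whole proof rests on textbook facts: It\^o calculus, smooth dependence on initial data, and the Cameron--Martin formula.

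The matrix equation behind the formula is due to Kusuoka \cite{Kus}, who used it for small times. Deriving gradient bounds from moments of a derivative flow is classical \cite{EL}, and sub-Riemannian versions close to ours appear in \cite{Bau} and \cite[Appendix]{BW}. The two steps we have not seen elsewhere are the redefinition of $A_0$ and the weak compactness argument; the ideas borrowed for the latter are credited in Note \ref{credits}.

Section \ref{sec2} fixes the notation and Section \ref{sec3} contains the derivative formula. The theorem is stated and compared with \cite{CO} in Section \ref{sec4}, and proved in Section \ref{sec5}. The Appendix justifies differentiation under the expectation and proves the short-time bound.

\section{The UFG condition in matrix notation}\label{sec2}

Throughout, $i$ ranges over $\{0,\dots,d\}$ and $j$ over $\{1,\dots,d\}$. For a nonempty word $\alpha$ in the letters $0,\dots,d$, let $\|\alpha\|$ be its number of letters, each $0$ being counted twice. Writing $*$ for concatenation, set
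\[
V_{[i]}=V_i,\qquad V_{[\alpha*i]}=[V_{[\alpha]},V_i]=V_{[\alpha]}V_i-V_iV_{[\alpha]}.
\]
Let $\A_m$ be the set of words $\alpha\neq(0)$ with $\|\alpha\|\le m$. For a function $g$ which is not smooth, $V_{[\alpha]}g$ means the derivative of $g$ along the integral curves of $V_{[\alpha]}$. The following condition, taken from \cite[Definition 2.1]{CO}, is our standing assumption.

\begin{definition}[UFG condition]
All partial derivatives of $V_0,\dots,V_d$ of positive order are bounded, and there is $m\ge1$ such that
\[
V_{[\alpha*i]}=\sum_{\beta\in\A_m}\varphi_{\alpha*i,\beta}V_{[\beta]},\qquad\alpha\in\A_m,\quad 0\le i\le d.
\]
Here the functions $\varphi_{\alpha*i,\beta}$ are smooth, and are bounded together with their iterated derivatives along the brackets indexed by $\A_m$. When $\alpha*i\in\A_m$ we take $\varphi_{\alpha*i,\beta}=\delta_{\alpha*i,\beta}$.
\end{definition}

Let $\V(x)$ be the matrix with rows $V_{[\alpha]}(x)$, $\alpha\in\A_m$, so that $\V g=\V\nabla g$ is the column $(V_{[\alpha]}g)_\alpha$. The possible values of $\V g(x)$, for smooth $g$, form the subspace
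\[
R_x:=\V(x)\R^N\subseteq\R^{\A_m}.
\]
With $(A_i)_{\alpha\beta}:=\varphi_{\alpha*i,\beta}$, and with brackets taken row by row, the UFG condition gives
\begin{equation}\label{UFG}
[\V,V_i]=A_i\V,\qquad [[\V,V_j],V_j]=(A_j^2-V_jA_j)\V .
\end{equation}
The matrices $A_i$ and the entrywise derivatives $V_jA_j$ are bounded.

Fix \emph{arbitrary} weights $a_\alpha>0$. On $\R^{\A_m}$ we use the inner product $\la v,w\ra=\sum_\alpha a_\alpha v_\alpha w_\alpha$, with norm $|\cdot|$ and adjoint $A\mapsto A^*$, and we put
\[
\Gamma(g):=|\V g|^2=\sum_{\alpha\in\A_m}a_\alpha(V_{[\alpha]}g)^2 .
\]
Finally, $\cC$ is the class of smooth $f$ such that $f$ and $\V f$ are bounded, and $(\cG_t)$ is the filtration of $W$. The It\^o coefficients of \eqref{SDE} grow at most linearly, so solutions are global and
\begin{equation}\label{mom}
\E\sup_{u\le t}(1+|X_u|)^p\le C_{p,t}(1+|x|)^p,\qquad p\ge1 .
\end{equation}

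\section{Preliminary results: a derivative formula}\label{sec3}

Let $B$ be the square matrix solving
\begin{equation}\label{B}
dB=BA_0\,dt+\sqrt2\sum_jBA_j\circ dW^j
=B\Big(A_0+\sum_j(A_j^2+V_jA_j)\Big)dt+\sqrt2\sum_jBA_j\,dW^j,
\end{equation}
with $B_0=I$ and all coefficients evaluated at $X_t$. Its inverse $Z$ solves
\begin{equation}\label{Z}
dZ=-A_0Z\,dt-\sqrt2\sum_jA_jZ\circ dW^j .
\end{equation}
In It\^o form, \eqref{Z} has drift $\big(-A_0+\sum_j(A_j^2-V_jA_j)\big)Z$. Both equations are linear with bounded coefficients. Hence all moments of $\sup_{u\le t}(\|B_u\|+\|Z_u\|)$ are bounded in terms of $t$ and the supremum norms of the $A_i$ and $V_jA_j$, uniformly in $x$.

\begin{lemma}\label{formula}
Let $f\in\cC$ and $\Xi_t:=B_t(\V f)(X_t)$. Then $\V\cP_tf$ exists and is continuous, and
\begin{equation}\label{rep}
\V\cP_tf(x)=\E\,\Xi_t,\qquad \E[\Xi_t\mid\cG_u]=B_u(\V\cP_{t-u}f)(X_u),\quad 0\le u\le t .
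\end{equation}
This remains true if $A_0$ is replaced by any bounded Borel $\tilde A_0$ with $\tilde A_0\V=A_0\V$.
\end{lemma}

\begin{proof}
Let $J_t$ be the Jacobian of $x\mapsto X_t$. For a smooth vector field $U$, the chain rule gives
\[
d\big(J_t^{-1}U(X_t)\big)=-J_t^{-1}[U,V_0](X_t)\,dt-\sqrt2\sum_jJ_t^{-1}[U,V_j](X_t)\circ dW^j_t .
\]
By \eqref{UFG}, the matrix $Y_t=\V(X_t)(J_t^{-1})^\top$ therefore satisfies equation \eqref{Z}, with $A_0$ or equally with $\tilde A_0$. Thus $d(BY)=0$, that is,
\begin{equation}\label{path}
\V(x)J_t^\top=B_t\V(X_t).
\end{equation}
Multiplying by $\nabla f(X_t)$, we see that $\V$ applied to $x\mapsto f(X_t)$ equals $\Xi_t$. Taking expectations gives the first identity. (The interchange of $\V$ and $\E$, and the continuity, are standard for bounded $V_i$; Lemma \ref{diff} covers the general case.) The second identity follows from the first and the Markov property, because $B_u^{-1}B_t$ is the solution of \eqref{B} restarted at time $u$ from $X_u$.
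\end{proof}

To handle data which are not smooth we use the short-time bound, proved in the Appendix. For $\rho=1$ it is the first order estimate of \cite{KS,Kus}. Let $D_t$ be the diagonal matrix with entries $t^{\|\alpha\|/2}$, $\alpha\in\A_m$.

\begin{prop}\label{short}
Let $\rho(x)=1$ or $\rho(x)=1+|x|$, and write $\|g\|_\rho=\sup|g|/\rho$. There are $T\in(0,1]$ and $C<\infty$ such that
\[
\|D_t\V\cP_tf\|_\rho\le C\|f\|_\rho\qquad\text{for all }0<t\le T,\ f\in C_c^\infty(\R^N).
\]
\end{prop}

\section{Main result: exponential decay of the derivatives}\label{sec4}

Besides the decay, the theorem of \cite{CO} asserts bounds on the two quantities
\begin{align*}
\mathcal S(g)&:=-2\sum_j|V_j\V g|^2+4\sum_j\la V_j[\V,V_j]g,\V g\ra,\\
\mathcal F(g)&:=2\la[\V,V_0]g,\V g\ra+2\sum_j\la[[\V,V_j],V_j]g,\V g\ra,
\end{align*}
so we include these bounds too. Choose constants $\gamma>0$ and $\ell$ such that, for all $x$ and $w\in R_x$,
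\begin{equation}\label{const}
\sum_j\Big(2|A_j^*w|^2+4\la(V_jA_j)w,w\ra\Big)\le\gamma|w|^2,
\qquad
2\sum_j\la(A_j^2-V_jA_j)w,w\ra\le\ell|w|^2 .
\end{equation}
They exist because the matrices are bounded, and they do not involve $A_0$.

\begin{theorem}[{cf.\ \cite[Theorem 4.2]{CO}}]\label{main}
Assume the UFG condition and fix any positive weights.

\smallskip
\noindent i) For every smooth $g$ we have $\mathcal S(g)\le\gamma\,\Gamma(g)$.

\smallskip
\noindent ii) Assume also the obtuse angle condition: for some $\lambda_0>0$, all $\alpha\in\A_m$ and all smooth $g$,
\begin{equation}\label{OAC}
(V_{[\alpha]}g)\,([V_{[\alpha]},V_0]g)\le-\lambda_0(V_{[\alpha]}g)^2 .
\end{equation}
Then $\mathcal F(g)\le-(2\lambda_0-\ell)\Gamma(g)$, which is at most $-\lambda_0\Gamma(g)$ once $\lambda_0\ge\ell$. If
\[
\lambda:=2\lambda_0-\gamma-\ell>0,
\]
then
\begin{equation}\label{smoothdecay}
\Gamma(\cP_tf)\le e^{-\lambda t}\,\cP_t\Gamma(f)\le e^{-\lambda t}\|\Gamma(f)\|_\infty,\qquad f\in\cC,\ t\ge0 .
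\end{equation}
Moreover, there is $c<\infty$ such that, for every bounded continuous $f$, every $t_0\in(0,1)$ and every $t>t_0$, the derivatives $\V\cP_tf$ exist, are continuous, and satisfy
\begin{equation}\label{decay}
\sup_{x\in\R^N}\ \sum_{\alpha\in\A_m}a_\alpha\big(V_{[\alpha]}\cP_tf(x)\big)^2\le c\,t_0^{-m}e^{-\lambda(t-t_0)}\|f\|_\infty^2 .
\end{equation}
\end{theorem}

\begin{note}
Nothing is lost with respect to \cite{CO}.
\begin{itemize}
\item The bound \eqref{decay} contains both the estimate on balls and the uniform estimate for bounded coefficients stated there. The square on $\|f\|_\infty$ is forced by homogeneity, and appears in \cite[Proposition 3.1]{CO}.
\item For its particular weights, \cite{CO} finds $\gamma'$ and $\ell'$ such that $\mathcal S\le\gamma'\Gamma$ and the second term of $\mathcal F$ is at most $\ell'\Gamma$. The argument there needs $\lambda_0>\max(\gamma',\ell')$ and gives the rate $\lambda_0-\gamma'$. Its estimate of $\mathcal S$ treats the vectors $V_j\V g$ as free variables. Giving them the values $A_j^*w$, with $w=\V g$, shows that $\gamma=\gamma'$ is allowed in \eqref{const}. By \eqref{UFG}, so is $\ell=\ell'$. Theorem \ref{main} thus covers every such $\lambda_0$, with rate $2\lambda_0-\gamma'-\ell'>\lambda_0-\gamma'$. \hf
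\end{itemize}
\end{note}

\begin{example}
For $k>0$, the UFG-Heisenberg fields of \cite[Example 2.5]{CO} are
\[
V_0=-k(x\pa_x+y\pa_y+2z\pa_z),\qquad V_1=-y\pa_z,\qquad V_2=\pa_y+x\pa_z .
\]
Here $m=2$ and $\lambda_0=k$, and the only nonzero components of $A_jw$ are $(A_jw)_1=w_{(1,j)}$ and $(A_jw)_2=w_{(2,j)}$. Give weight $1$ to words of one letter and weight $a$ to words of two. Then \eqref{const} holds with $\gamma=4/a$ and $\ell=0$. Every rate below $2k$ is therefore obtained, whereas \cite[Lemma 4.6]{CO} gives $k$. No rate above $2k$ is possible, since $V_2\cP_tf(0)\ge e^{-1/(2k)}e^{-kt}$ for $f=\sin y$. \hf
\end{example}

\section{Proof of the main result}\label{sec5}

\begin{proof}[Proof of part i) of Theorem \ref{main}]
Put $w=\V g$. By \eqref{UFG}, $V_j[\V,V_j]g=A_jV_jw+(V_jA_j)w$. Completing the square,
\[
\mathcal S(g)=\sum_j\Big(-2|V_jw-A_j^*w|^2+2|A_j^*w|^2+4\la(V_jA_j)w,w\ra\Big)\le\gamma|w|^2 .\qedhere
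\]
\end{proof}

\begin{proof}[Proof of part ii) of Theorem \ref{main}]
Summing \eqref{OAC} with the weights $a_\alpha$ gives $\la A_0w,w\ra\le-\lambda_0|w|^2$ for $w\in R_x$. With \eqref{UFG} and \eqref{const}, this proves the bound on $\mathcal F$. Adding twice this inequality to the two in \eqref{const}, we also get
\begin{equation}\label{M}
2\la Mw,w\ra\le-\lambda|w|^2\quad(w\in R_x),\qquad\text{where } M:=A_0+\sum_j\big(A_j^2+V_jA_j+A_jA_j^*\big).
\end{equation}

\emph{Step 1: extending \eqref{M} to all vectors.} Let $\Pi(x)$ be the orthogonal projection onto $R_x$, which is a Borel function of $x$, and set
\[
\tilde A_0:=A_0-\big(M+\Pi M^*+\tfrac\lambda2I\big)(I-\Pi).
\]
This matrix is bounded, and $\tilde A_0\V=A_0\V$ because $\Pi\V=\V$. Define $\tilde M$ like $M$, with $\tilde A_0$ in place of $A_0$. If $z=w+v$ with $w\in R_x$ and $v\perp R_x$, then $\tilde Mz=Mw-\Pi M^*v-\frac\lambda2v$. The mixed terms in $\la\tilde Mz,z\ra$ cancel, and so
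\[
2\la\tilde Mz,z\ra=2\la Mw,w\ra-\lambda|v|^2\le-\lambda|z|^2 .
\]

\emph{Step 2: decay.} Define $B$ by \eqref{B} with $\tilde A_0$. For a unit vector $z$, It\^o's formula applied to $\eta_t=B_t^*z$ gives
\[
\frac{d}{dt}\E|\eta_t|^2=2\,\E\la\tilde M(X_t)\eta_t,\eta_t\ra\le-\lambda\,\E|\eta_t|^2\quad\text{for a.e.\ }t,
\]
whence $\E|\eta_t|^2\le e^{-\lambda t}$. For $f\in\cC$ and $0\le s\le t$, Lemma \ref{formula} gives
\[
\la z,\V\cP_tf(x)\ra=\E\la\eta_{t-s},(\V\cP_sf)(X_{t-s})\ra .
\]
By Cauchy--Schwarz, taking the supremum over $z$,
\begin{equation}\label{two}
\Gamma(\cP_tf)\le e^{-\lambda(t-s)}\,\cP_{t-s}\Gamma(\cP_sf).
\end{equation}
The case $s=0$ is \eqref{smoothdecay}.

\emph{Step 3: continuous data.} Take $s=\min(t_0,T)\ge t_0T$. For $f\in C_c^\infty$, $t>t_0$ and either choice of $\rho$, Proposition \ref{short} and \eqref{two} give
\begin{equation}\label{both}
\Gamma(\cP_tf)\le C^2(t_0T)^{-m}e^{-\lambda(t-t_0)}\|f\|_\rho^2\;\cP_{t-s}(\rho^2).
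\end{equation}
A bounded continuous $f$ is a locally uniform limit of functions $f_k\in C_c^\infty$ with $\|f_k\|_\infty\le\|f\|_\infty$. Then $\cP_tf_k\to\cP_tf$ pointwise, and $\|f_k-f\|_\rho\to0$ for $\rho=1+|x|$. By \eqref{mom} and \eqref{both}, applied to $f_k-f_l$, the continuous functions $\V\cP_tf_k$ converge locally uniformly. Their limit is therefore $\V\cP_tf$. Letting $k\to\infty$ in \eqref{both} for $f_k$, now with $\rho=1$, gives \eqref{decay}.
\end{proof}

\section{Appendix}

The obtuse angle condition is not used in this Appendix.

\subsection{Differentiation under the expectation}

If the $V_i$ are unbounded, the It\^o drift of \eqref{SDE} need not be globally Lipschitz, so this point needs a few lines. We use the theorem on local stochastic flows \cite[Section 4.7]{Kun}. It says that an equation with smooth coefficients has a version of its maximal solution with the following almost sure properties. Trajectories with finite lifetime are unbounded. For each $t$, the initial points with lifetime greater than $t$ form an open set. On that set the trajectory on $[0,t]$ is a $C^1$ function of the initial point, and its derivative solves the linearised equation. A parameter can be treated as an extra coordinate.

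\begin{lemma}\label{diff}
Fix $f\in\cC$, $x\in\R^N$ and $0\le s\le t$. For $|r|\le\varepsilon$, let $X^r$ solve \eqref{SDE} with either
\begin{itemize}
\item[(a)] $x$ replaced by $x(r)$, the integral curve of $V_{[\alpha]}$ with $x(0)=x$, where $\alpha\in\A_m$; or
\item[(b)] $W$ replaced by $W+rH$, where $H_u=\min(u,s)\,e_j$.
\end{itemize}
Then $r\mapsto f(X^r_t)$ is differentiable in $L^1$ at $r=0$. The derivative is $(\Xi_t)_\alpha$ in case \textup{(a)} and $\sqrt2\int_0^s(Z_u\Xi_t)_j\,du$ in case \textup{(b)}. Moreover, $\E\,\Xi_t$ is continuous in $x$.
\end{lemma}

\begin{proof}
Let $J,B,Z$ refer to the equation with parameter $r$. For $v\le t$, the derivative $\pa_rX^r_v$ is $J_vV_{[\alpha]}(x(r))$ in case (a). In case (b) it is $\sqrt2J_v\int_0^{s\wedge v}J_u^{-1}V_j(X_u^r)\,du$, by variation of constants. By \eqref{path}, these vectors are respectively
\[
\text{row $\alpha$ of }\ B_v\V(X^r_v),\qquad\text{row $j$ of }\ \sqrt2\Big(\int_0^{s\wedge v}Z_u\,du\Big)B_v\V(X^r_v).
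\]
The moment bounds on $X^r$, $B$ and $Z$ are uniform in $r$, since the shift in (b) only adds $\sqrt2rV_j$ to $V_0$ and $\sqrt2rA_j$ to $A_0$ up to time $s$. Let $O$ be the random set of $r$ with lifetime greater than $t$; almost surely it is relatively open and contains $0$. As $\V$ has polynomial growth, Fubini's theorem gives
\[
\E\int_O\sup_{v\le t}|\pa_rX_v^r|\,dr<\infty .
\]
So, almost surely, the trajectories indexed by the component of $0$ in $O$ stay in one bounded set. By continuity, so does the trajectory indexed by an endpoint of that component, and hence the endpoint belongs to $O$. Thus $O=[-\varepsilon,\varepsilon]$. (This argument follows Li \cite{Li}.)

Consequently $r\mapsto f(X_t^r)$ is almost surely $C^1$. As $\V f$ is bounded, its derivative is bounded in $L^2$ uniformly in $r$. The difference quotients are then bounded in $L^2$ and converge almost surely, hence in $L^1$. Similarly, $\Xi_t=\V(x)J_t^\top\nabla f(X_t)$ is almost surely continuous at each given $x$ and is bounded in $L^2$, so its mean is continuous.
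\end{proof}

Call $G=g(W_{u_1},\dots,W_{u_p})$, with $g\in C_c^\infty$, a \emph{test variable}, and let $\pa_HG$ be its derivative in the direction $H$. For $F=f(X_t)$, the Cameron--Martin formula reads $\E[(FG)(W+rH)]=\E[FG\,e^{rW_s^j-r^2s/2}]$. Differentiating at $r=0$ with Lemma \ref{diff}(b), we obtain
\begin{equation}\label{ibp}
\sqrt2\;\E\Big[G\int_0^s(Z_u\Xi_t)_j\,du\Big]=\E\big[f(X_t)\,(GW^j_s-\pa_HG)\big].
\end{equation}

\subsection{The short-time bound}

\begin{proof}[Proof of Proposition \ref{short}]
Suppose the claim fails. Then for each $k\ge1$ there is $f_k\in C_c^\infty$ with
\[
N_k:=\sup_{0<t\le1/k}\|D_t\V\cP_tf_k\|_\rho>k\|f_k\|_\rho .
\]
By \eqref{rep}, $N_k$ is finite. Choose $t_k\le1/k$ and $x_k$ at which at least half of this supremum is attained, and normalise $f_k$ so that $N_k\rho(x_k)=1$. With $\rho_k=\rho/\rho(x_k)$, we have
\begin{equation}\label{norm}
|D_{t_k}\V\cP_{t_k}f_k(x_k)|\ge\tfrac12,\qquad
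|D_{t_k}\V\cP_{t_k/2}f_k|\le2^{m/2}\rho_k,\qquad
|f_k|\le\rho_k/k .
\end{equation}

\emph{Step 1: rescaling.} A superscript $k$ refers to equation \eqref{SDE} with the fields $t_kV_0$ and $\sqrt{t_k}\,V_j$, started at $x_k$ and driven by the same $W$ for all $k$. Then $\cP^k_u=\cP_{t_ku}$ and $\V^k=D_{t_k}\V$, and the UFG condition holds with
\[
(A^k_i)_{\alpha\beta}=t_k^{(\|\alpha*i\|-\|\beta\|)/2}(A_i)_{\alpha\beta}.
\]
The rows with $\alpha*i\in\A_m$ are constant and unchanged, while in the other rows the exponent is positive. Hence $V_j^kA_j^k\to0$ and $A_i^k\to S_i$ uniformly on $\R^N$, where
\[
(S_iy)_\alpha=y_{\alpha*i}\ \text{ if }\alpha*i\in\A_m,\qquad (S_iy)_\alpha=0\ \text{ otherwise}.
\]
So $B^k_{1/2}$ is bounded in $L^4$, and Gronwall's lemma gives $\sup_{u\le1}\E\|Z^k_u-\bar Z_u\|^2\to0$, where
\begin{equation}\label{Zbar}
d\bar Z=-S_0\bar Z\,du-\sqrt2\sum_jS_j\bar Z\circ dW^j,\qquad\bar Z_0=I .
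\end{equation}
Also, by \eqref{mom}, $\rho_k(X^k_u)$ is bounded in $L^4$ uniformly in $k$ and $u\le1$.

\emph{Step 2: a weak limit.} Using \eqref{rep} for the rescaled equation and the datum $f_k$, put
\[
\xi_k:=\E[\Xi_1^k\mid\cG_{1/2}]=B^k_{1/2}\,(D_{t_k}\V\cP_{t_k/2}f_k)(X^k_{1/2}),\qquad\text{so that}\quad
\E\xi_k=D_{t_k}\V\cP_{t_k}f_k(x_k).
\]
By \eqref{norm}, $(\xi_k)$ is bounded in $L^2$. Along a subsequence it converges weakly to a $\cG_{1/2}$-measurable $\xi$, and $|\E\xi|\ge\frac12$. Let $s\le\frac12$ and let $G$ be a test variable depending on times at most $\frac12$. By \eqref{ibp} and \eqref{norm},
\[
\sqrt2\;\E\Big[G\int_0^s(Z^k_u\xi_k)_j\,du\Big]=\E\big[f_k(X^k_1)(GW_s^j-\pa_HG)\big]=O(1/k).
\]
Since $G\int_0^sZ_u^k\,du$ converges strongly in $L^2$, we may pass to the limit. Writing $y(u):=\bar Z_u\xi$, we find $\E[G\int_0^sy_j(u)\,du]=0$. As $G$ and $s$ are arbitrary and $y$ is continuous, almost surely
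\[
y_1\equiv\dots\equiv y_d\equiv0\quad\text{on }[0,\tfrac12].
\]

\emph{Step 3: passing to the brackets.} Take partitions of $[0,s]$, $s\le\frac12$, with mesh tending to $0$. On each subinterval, let $\Delta$ denote the increment and $\hat y$ the mean of the two endpoint values of $y$. Then, in probability,
\[
\sum\Delta y\,\Delta W^j\to-\sqrt2\int_0^sS_jy\,du,\qquad
\sqrt2\sum_j\sum S_j\hat y\,\Delta W^j\to y(0)-y(s)-\int_0^sS_0y\,du .
\]
Indeed, by \eqref{Zbar} both limits hold with $\bar Z$ in place of $y$. They survive multiplication on the right by the random vector $\xi$, so it does not matter that $y$ may fail to be adapted.

Suppose that $y_\alpha\equiv0$ on $[0,\frac12]$ almost surely. The first limit gives $(S_jy)_\alpha\equiv0$ for all $j$, and then the second gives $(S_0y)_\alpha\equiv0$. In other words, $y_{\alpha*i}\equiv0$ whenever $\alpha*i\in\A_m$. By induction, $\xi_\alpha=y_\alpha(0)=0$ for every $\alpha\in\A_m$ whose first letter is not $0$.

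The remaining brackets are redundant: $V_{[(0,0)*\beta]}=0$ and $V_{[(0,j)*\beta]}=-V_{[(j,0)*\beta]}$ for any word $\beta$, possibly empty. The components of $\E\xi_k$ obey the same relations, hence so do those of $\E\xi$. Therefore $\E\xi=0$, which contradicts $|\E\xi|\ge\frac12$.
\end{proof}

\begin{note}\label{credits}
Arguing by contradiction at a nearly worst point and scale is modelled on Simon's proof of the Schauder estimates \cite{Sim}. Step 3 is the classical semimartingale argument for the almost sure invertibility of the Malliavin matrix; see Bismut \cite{Bis}. Hairer and Mattingly \cite{HM} used, in a different setting, the idea that such qualitative information can suffice for a gradient estimate. Unlike the method of \cite{Kus}, the proof above treats only first derivatives and gives no value for $C$ or $T$. This affects only the prefactor $c$ in \eqref{decay}, which is also unspecified in \cite{CO}. \hf
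\end{note}

\end{document}
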